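\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}

\title[Ricci flow with two isotropy summands]{A short proof of the classification of homogeneous Ricci flows with two isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Buzano's description of the Ricci flow on compact homogeneous spaces with two inequivalent irreducible isotropy summands.
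One lemma, proved by l'H\^opital's rule and applied at both ends of the interval of existence, gives the finite singular time, the two singular behaviours, their rates and the ancient solutions.
The argument does not depend on the number of invariant Einstein metrics, and it treats maximal and non-maximal isotropy groups together.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{Ricci flow} on a closed manifold is a family of Riemannian metrics $g(t)$ with
\begin{equation}\label{eqn:rf}
\frac{\partial}{\partial t}g(t)=-2\Ric(g(t)).
\end{equation}
Hamilton \cite{Hamilton:1} proved that each initial metric determines a unique solution for a short time.
For invariant metrics on a homogeneous space $G/K$, equation \eqref{eqn:rf} is a system of ordinary differential equations, the \emph{homogeneous Ricci flow} (HRF).

Buzano \cite{Buzano} described the HRF when $G/K$ is compact and has two inequivalent irreducible isotropy summands.
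Her central result, \cite[Theorem 4.4]{Buzano} in the numbering of the arXiv version, states that a type I singularity forms in finite time.
At that time either the space shrinks to a point, which requires an invariant Einstein metric, or it collapses onto $G/H$ for an intermediate group $H$.
Her subsequent theorems treat flat fibres $H/K$ and maximal isotropy groups, and they decide which initial metrics lead to each behaviour and which lie on ancient solutions.

In this paper, we prove all these results at once, in theorem \ref{theo:main} and corollary \ref{cor:line}.
As in \cite{Buzano} and in the earlier work of Bakas, Kong and Ni \cite[Section 7]{BKN}, the starting point is that the ratio $y=x_1/x_2$ of the two metric coefficients is monotone.
The velocities $\dot x_i$ depend only on $y$, so l'H\^opital's rule turns a limit of $y$ into linear asymptotics for the metric.
Our observation is that this can be done before knowing whether the time at which the limit is taken is finite, or whether it lies in the future or in the past.
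A sign then shows that it is either a finite future time or $-\infty$.
Finite extinction and the existence of ancient solutions thus become the same statement, lemma \ref{lemma:end}.
This lemma replaces the power-law ansatz at the singular time, the first integrals, the invariant regions and the separate forward and backward analyses of seven cases in \cite{Buzano}.
Two of the statements on ancient solutions in the arXiv version of \cite{Buzano} need correcting; see remarks \ref{rem:typeII} and \ref{rem:e}.

Some of the conclusions are now known for any number of summands.
B\"ohm \cite{Bohm} proved that the HRF on a compact space other than a torus has a type I singularity in finite time.
B\"ohm, Lafuente and Simon \cite{BLS} obtained uniform type I bounds, also for ancient solutions, from a gap theorem proved by a compactness argument.
These deeper results do not identify the limit of a given initial metric, and we do not use them.
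We quote only the standard formulas for the Ricci and Riemann tensors of an invariant metric.
Related work includes the study of flag manifolds by Poincar\'e compactification \cite{GM,AC}, of the Ricci iteration \cite{PR} and of two equivalent summands \cite{CMMV}.

Section \ref{sec:prelim} contains the curvature formulas and the two geometric estimates that we need.
In section \ref{sec:main}, we prove the theorem.
In sections \ref{sec:nonmax} and \ref{sec:max}, we read off the individual cases of \cite{Buzano}.
In section \ref{sec:blow}, we identify the blow-up limits.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ricci tensor of an invariant metric}
Let $G$ be a compact Lie group and $K$ a closed subgroup with $G/K$ connected.
Fix an $\Ad(G)$-invariant scalar product $Q$ on $\mathfrak g$.
We assume that $\mathfrak p=\mathfrak k^\perp$ is the sum of two inequivalent irreducible $K$-modules $\mathfrak p_1$ and $\mathfrak p_2$, of dimensions $d_1$ and $d_2$.
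Let $Q_i$ be $Q|_{\mathfrak p_i}$, extended by zero on the other summand.
By Schur's lemma, the invariant metrics are
\begin{equation*}
g=x_1Q_1+x_2Q_2,\qquad x_1,x_2>0.
\end{equation*}
Throughout, $y=x_1/x_2$.

Put $[ijk]=\sum Q([e_\alpha,e_\beta],e_\gamma)^2$, where the three vectors run over $Q$-orthonormal bases of $\mathfrak p_i$, $\mathfrak p_j$ and $\mathfrak p_k$.
These numbers are symmetric in $i,j,k$.
Let the Killing form equal $-b_iQ$ on $\mathfrak p_i$.
Let $c_i\geq0$ be the scalar by which $-\sum\ad(z_\alpha)^2$ acts on $\mathfrak p_i$, for a $Q$-orthonormal basis $\{z_\alpha\}$ of $\mathfrak k$.
By \cite{WZ,PS}, we have $d_ib_i=2d_ic_i+\sum_{j,k}[ijk]$, and the eigenvalue of the Ricci endomorphism on $\mathfrak p_i$ is
\begin{equation*}
\frac{b_i}{2x_i}-\frac1{2d_i}\sum_{j,k}[ijk]\frac{x_k}{x_ix_j}+\frac1{4d_i}\sum_{j,k}[ijk]\frac{x_i}{x_jx_k}.
\end{equation*}
Eliminating $b_i$ and setting $a_i=2c_i+[iii]/(2d_i)\geq0$, we obtain
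\begin{equation*}
2\Ric(g)=f_1(y)Q_1+f_2(y)Q_2,
\end{equation*}
where
\begin{equation}\label{eqn:f}
\begin{aligned}
f_1(y)&=a_1+\frac{[112]}{d_1}\Big(2-\frac1y\Big)+\frac{[122]}{2d_1}\,y^2,\\
f_2(y)&=a_2+\frac{[122]}{d_2}(2-y)+\frac{[112]}{2d_2}\,\frac1{y^2}.
\end{aligned}
\end{equation}
The HRF is therefore
\begin{equation}\label{eqn:hrf}
\dot x_1=-f_1(y),\qquad\dot x_2=-f_2(y).
\end{equation}

If $[112]=[122]=0$, the space is locally a product and the solution is $x_i(t)=x_i(0)-a_it$.
As in \cite{Buzano}, we set this case aside.
After relabelling, we may then assume that
\begin{equation*}
[122]>0.
\end{equation*}
The functions $f_1$ and $f_2$ are smooth on the interval
\begin{equation*}
J=\begin{cases}[0,\infty)&\text{if }[112]=0,\\(0,\infty)&\text{if }[112]>0.\end{cases}
\end{equation*}

\subsection{Singularities and ancient solutions}
Each initial metric determines a unique solution of \eqref{eqn:hrf} with $x_1,x_2>0$ on a maximal interval $(S,T)$, where $-\infty\leq S<0<T\leq\infty$.
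Following \cite{Hamilton:2}, a finite $T$ is a \emph{type I singularity} if, as $t\to T$, the norm $|\Rm|$ is unbounded and $(T-t)|\Rm|$ is bounded.
The solution is \emph{ancient} if $S=-\infty$.
It is then \emph{of type I} if $|t|\,|\Rm|$ is bounded as $t\to-\infty$.
The next lemma reduces both bounds to rates for $x_1$ and $x_2$.
It is a form of the familiar estimate for shrinking totally geodesic fibres, cf.\ \cite[Chapter 9]{Besse}.

\begin{lemma}\label{lemma:rm}
The quantity $x_1|\Rm(g)|_g$ is a function of $y$ which extends continuously to $J$.
If $[112]=a_1=0$, the same holds for $x_2|\Rm(g)|_g$.
\end{lemma}

\begin{proof}
By \cite[Chapter X, \S\S2--3]{KN}, the curvature tensor is given on $\mathfrak p$ by
\begin{gather*}
R(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]_{\mathfrak p}}-\ad([X,Y]_{\mathfrak k}),\\
2g(\Lambda_XY,W)=g([X,Y]_{\mathfrak p},W)+g([W,X]_{\mathfrak p},Y)+g(X,[W,Y]_{\mathfrak p}).
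\end{gather*}
For $X\in\mathfrak p_i$, $Y\in\mathfrak p_j$ and $W\in\mathfrak p_k$, the second formula reads
\begin{equation*}
Q(\Lambda_XY,W)=\frac{x_j+x_k-x_i}{2x_k}\,Q([X,Y],W).
\end{equation*}
This is a polynomial in $y$ and $1/y$, and $1/y$ occurs only if $[112]>0$.
So the $(3,1)$-tensor $R$ is a continuous function of $y\in J$.

Take four vectors $e_1,\dots,e_4$ from $Q$-orthonormal bases of the summands, $m$ of them in $\mathfrak p_1$.
If $m\geq1$, the symmetries of $\Rm$ allow us to assume that $e_4\in\mathfrak p_1$.
After we normalise the vectors with respect to $g$, the corresponding component of $x_1\Rm$ is
\begin{equation*}
y^s\,Q(R(e_1,e_2)e_3,e_4),\qquad s=\begin{cases}1&\text{if }m=0,\\2-m/2&\text{if }m\geq1.\end{cases}
\end{equation*}
Since $s\geq0$, the first assertion follows.
If $[112]=a_1=0$, then $c_1=[111]=0$ as well, so $[\mathfrak p_1,\mathfrak p_1]=0$.
Hence $\Lambda_XY=0$ and $R(X,Y)W=0$ for $X,Y,W\in\mathfrak p_1$.
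Only the components with $m\leq2$ remain.
These have $s\geq1$, so we may divide by $y$.
\end{proof}

\subsection{Convergence of metric spaces}
Suppose that $[112]=0$, which means that $\mathfrak h=\mathfrak k\oplus\mathfrak p_1$ is a subalgebra.
It is not an ideal, because $[122]>0$.
Its normaliser $N\supset K$ in $G$ therefore has Lie algebra $\mathfrak h$, by the irreducibility of $\mathfrak p_2$.
So $H=KN^0$ is a closed intermediate group with $H/K$ connected, and
\begin{equation*}
\pi\colon(G/K,g)\longrightarrow(G/H,x_2Q_2)
\end{equation*}
is a Riemannian submersion with fibre $(H/K,x_1Q_1)$.
The map $\pi$ does not increase distances, and any two points are joined by a horizontal lift of a minimal geodesic followed by a path in a fibre.
Thus
\begin{equation}\label{eqn:gh}
0\leq d_g(p,q)-d_{x_2Q_2}(\pi(p),\pi(q))\leq\sqrt{x_1}\,\diam(H/K,Q_1).
\end{equation}
In particular, if $x_1\to0$ and $x_2\to\ell>0$, then $(G/K,g)$ converges to $(G/H,\ell Q_2)$ in the Gromov--Hausdorff sense.

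\section{Spaces with two isotropy summands}\label{sec:main}
By \eqref{eqn:hrf}, the ratio $y$ satisfies
\begin{equation}\label{eqn:y}
\dot y=\frac{P(y)}{x_2},\qquad P(y)=yf_2(y)-f_1(y).
\end{equation}
Let $Z$ be the set of zeros of $P$ in $J$.
Its positive elements are exactly the ratios of the invariant Einstein metrics.

We need two facts about \eqref{eqn:f}.
First, $f_2>0$ for $y<2$ and $f_1>0$ for $y\geq2$.
Since $f_1=yf_2$ on $Z$, it follows that
\begin{equation}\label{eqn:pos}
f_2>0\quad\text{on }Z.
\end{equation}
Secondly, at the ends of $J$ which do not belong to $J$,
\begin{equation}\label{eqn:ends}
\begin{aligned}
&f_2\to-\infty\text{ and }P\to-\infty&&\text{as }y\to\infty,\\
&f_1\to-\infty\text{ and }P\to+\infty&&\text{as }y\to0,\text{ if }[112]>0.
\end{aligned}
\end{equation}

Regard $x_2(t)$ in \eqref{eqn:y} as a given function.
The points of $Z$ are constant solutions, so by uniqueness $P(y(t))$ vanishes either always or never.
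Hence $y(t)$ is monotone, and it has limits $y_-$ as $t\to S$ and $y_+$ as $t\to T$, both in $[0,\infty]$.
The following lemma deals with the two ends together.

\begin{lemma}\label{lemma:end}
Let $\omega$ be $S$ or $T$, and suppose that $y(t)\to\eta\in J$ as $t\to\omega$.
Put $\tau=\omega-t$ if $\omega$ is finite, and $\tau=-t$ otherwise.
Then $x_1/\tau\to f_1(\eta)$, and one of the following holds:
\begin{enumerate}
\item $\eta\in Z$ and $x_2/\tau\to f_2(\eta)>0$;
\item $\omega$ is finite, $\eta=0$, $f_1(0)>0$ and $x_2$ has a finite positive limit.
\end{enumerate}
Consequently, either $\omega=T<\infty$ or $\omega=S=-\infty$.
\end{lemma}

\begin{proof}
We have $dx_i/d\tau=f_i(y)\to f_i(\eta)$.
If $\omega$ is finite, the $x_i$ therefore have finite limits $x_i(\omega)$.
One of these vanishes, by maximality, and $x_1(\omega)=\eta x_2(\omega)$, so $x_1(\omega)=0$.
Whether $\omega$ is finite or not, l'H\^opital's rule now gives $x_1/\tau\to f_1(\eta)$.
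(When $|\tau|\to\infty$, the rule needs no hypothesis on the limit of the numerator.)

If $\omega$ is infinite or $x_2(\omega)=0$, the rule also gives $x_2/\tau\to f_2(\eta)$.
Dividing $x_1=yx_2$ by $\tau$, we find $f_1(\eta)=\eta f_2(\eta)$.
Together with \eqref{eqn:pos}, this is (i).

Otherwise $\omega$ is finite and $x_2(\omega)>0$, so $\eta=0$.
Equation \eqref{eqn:y} is then regular up to $t=\omega$, and $P(0)=0$ would force $y\equiv0$ by uniqueness.
So $-P(0)=f_1(0)=a_1\geq0$ is nonzero, which is (ii).

In both cases some $x_i/\tau$ has a positive limit, so $\tau>0$ near $\omega$.
But $\tau<0$ near $\omega$ if $\omega=T=\infty$ or $\omega=S>-\infty$.
\end{proof}

For $\eta\in Z$, put $g_\eta=f_2(\eta)(\eta Q_1+Q_2)$.
If $\eta>0$, this is an invariant Einstein metric, with $2\Ric(g_\eta)=g_\eta$.

\begin{theorem}\label{theo:main}
For every invariant initial metric on $G/K$, the unique maximal solution of the HRF has $T<\infty$, and $T$ is a type I singularity.
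As $t\to T$, exactly one of the following occurs:
\begin{enumerate}
\item $G/K$ shrinks to a point. In this case $0<y_+\in Z$, and $g(t)/(T-t)$ converges to the invariant Einstein metric $g_{y_+}$.
\item The fibre $H/K$ shrinks to a point, and $G/K$ converges in the Gromov--Hausdorff sense to $(G/H,\ell Q_2)$ for some $\ell>0$. In this case $[112]=0$, $y_+=0\notin Z$ and $x_1/(T-t)\to a_1>0$.
\end{enumerate}
The solution is ancient if and only if $y_-\in J$.
It is then of type I, $y_-\in Z$, and $g(t)/|t|\to g_{y_-}$ as $t\to-\infty$.
If moreover $y_-=0$, then $(G/K,g(t)/|t|)$ converges in the Gromov--Hausdorff sense to $(G/H,f_2(0)Q_2)$.
\end{theorem}

\begin{proof}
By \eqref{eqn:ends}, $y$ decreases whenever it is large and, if $[112]>0$, increases whenever it is small.
So $y_+\in J$, and lemma \ref{lemma:end} gives $T<\infty$.
If $0\in Z$, then $P'(0)=f_2(0)>0$, so again $y$ increases whenever it is small.
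Hence $y_+>0$ in alternative (i) of the lemma.
With \eqref{eqn:gh}, the two alternatives of the lemma are now those of the theorem.

In both of them, $x_1/(T-t)\to f_1(y_+)>0$.
So the Ricci eigenvalue $f_1(y)/(2x_1)$ tends to infinity, while $(T-t)|\Rm|$ has a finite limit by lemma \ref{lemma:rm}.
Thus $T$ is a type I singularity.

If $y_-\notin J$, then by \eqref{eqn:ends} some $\dot x_i$ tends to $+\infty$ as $t\to S$.
A positive function cannot have derivative at least $1$ on a half-line $(-\infty,t_0]$, so $S$ is finite.
If $y_-\in J$, lemma \ref{lemma:end} gives $S=-\infty$.
Its alternative (i) must then hold, that is, $y_-\in Z$ and $g(t)/|t|\to g_{y_-}$.
When $y_->0$, the quotient $x_1/|t|$ has a positive limit.
When $y_-=0$, we have $[112]=a_1=0$, and $x_2/|t|$ has a positive limit.
Either way, $|t|\,|\Rm|$ has a finite limit by lemma \ref{lemma:rm}.
The last assertion follows from \eqref{eqn:gh}.
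\end{proof}

If $y(0)\in Z$, the solution is the shrinking Einstein metric $(T-t)g_{y(0)}$.
For all other initial metrics, the behaviour is determined by the sign of $P$.

\begin{corollary}\label{cor:line}
If $y(0)\notin Z$, then $y(t)$ traverses the whole component of $(0,\infty)\setminus Z$ containing $y(0)$, increasing if $P>0$ there and decreasing if $P<0$.
The solution is ancient if and only if the initial end of this component lies in $Z$.
It shrinks to a point if the final end lies in $Z$, and it collapses onto $G/H$ otherwise.
\end{corollary}

\begin{proof}
The monotone function $y(t)$ avoids $Z$.
By theorem \ref{theo:main}, its limits $y_\pm$ lie in $Z\cup\{0,\infty\}$, so they are the ends of the component.
The other assertions restate the theorem.
\end{proof}

\begin{remark}
In both cases of the theorem, $f_1(y_+)$ and $f_2(y_+)$ are positive.
So the Ricci curvature is positive near $T$.
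In particular the scalar curvature becomes positive, as shown in \cite{Buzano}.
\end{remark}

\section{When the isotropy group is not maximal}\label{sec:nonmax}
It remains to list the possible signs of $P$.
In the diagrams below, the points of $Z$ are boxed and each arrow goes from $y_-$ to $y_+$.
By corollary \ref{cor:line}, an arrow represents ancient solutions exactly when it starts at a box, and solutions shrinking to a point exactly when it ends at a box.
The labels (a)--(f) are those of \cite{Buzano}, where $a_1$ is called $C$.

Let $[112]=0$.
Then
\begin{equation*}
P(y)=-a_1+\Big(a_2+\frac{2[122]}{d_2}\Big)y-[122]\Big(\frac1{2d_1}+\frac1{d_2}\Big)y^2.
\end{equation*}
If $a_1>0$, this concave quadratic has two positive roots, a positive double root or no real root.
If $a_1=0$, its roots are $0$ and a positive number.
This gives
\begin{equation*}
\begin{array}{ll}
\text{(a) two Einstein metrics:}&0\longleftarrow\boxed{y_1}\longrightarrow\boxed{y_2}\longleftarrow\infty,\\[6pt]
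\text{(b) one Einstein metric, $a_1>0$:}\quad&0\longleftarrow\boxed{y_1}\longleftarrow\infty,\\[6pt]
\text{(c) no Einstein metric:}&0\longleftarrow\infty,\\[6pt]
\text{the case $a_1=0$:}&\boxed{0}\longrightarrow\boxed{y_1}\longleftarrow\infty.
\end{array}
\end{equation*}
Here and below, we count invariant Einstein metrics up to scaling.

\begin{remark}\label{rem:typeII}
For $a_1=0$, the last theorem of \cite[Section 4]{Buzano} states that the ancient solutions with $y_-=0$ are of type II.
They are of type I by theorem \ref{theo:main}, in agreement with \cite[Corollary 2]{BLS}; see also \cite{LW} for circle bundles.
Their convergence to $G/H$ as $t\to-\infty$ holds after dividing the metric by $|t|$.
Without rescaling, the diameter tends to infinity.
\end{remark}

\section{When the isotropy group is maximal}\label{sec:max}
Let $[112]>0$, which holds whenever $K$ is maximal in $G$.
By \eqref{eqn:f}, $yP(y)$ is a cubic whose coefficients alternate in sign, with positive constant term.
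So it has at least one real root, and all its real roots are positive.
Writing $y_2$ for the double root in case (e), we obtain
\begin{equation*}
\begin{array}{ll}
\text{(d) three Einstein metrics:}\quad&0\longrightarrow\boxed{y_1}\longleftarrow\boxed{y_2}\longrightarrow\boxed{y_3}\longleftarrow\infty,\\[6pt]
\text{(e) two, with $y_1<y_2$:}&0\longrightarrow\boxed{y_1}\longleftarrow\boxed{y_2}\longleftarrow\infty,\\[6pt]
\text{(e) two, with $y_2<y_1$:}&0\longrightarrow\boxed{y_2}\longrightarrow\boxed{y_1}\longleftarrow\infty,\\[6pt]
\text{(f) one Einstein metric:}&0\longrightarrow\boxed{y_1}\longleftarrow\infty.
\end{array}
\end{equation*}
Thus every solution shrinks to a point, and a solution is ancient if and only if $\min Z\leq y(0)\leq\max Z$.

\begin{remark}\label{rem:e}
In case (e), the non-Einstein ancient solutions run from the double root to the simple root for both orderings.
For $y_2<y_1$, the corresponding theorem of \cite[Section 5]{Buzano} interchanges the two limits, although the discussion before it has the direction given here.
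\end{remark}

\section{Blowing up the solution near the singularity}\label{sec:blow}
The rates in theorem \ref{theo:main} also give the blow-up limits of \cite[Section 6]{Buzano} directly.
In case (i), the limit of $g(t)/(T-t)$ is the Einstein metric $g_{y_+}$.

In case (ii), put $\varepsilon=\sqrt{(T-t)/x_2(t)}$, which tends to zero, and define
\begin{equation*}
\Phi_\varepsilon\colon\mathfrak p_2\times H/K\longrightarrow G/K,\qquad\Phi_\varepsilon(X,p)=\exp(\varepsilon X)p.
\end{equation*}
For a fixed small $r>0$, this is a local trivialisation of $\pi$ on $\{|X|<r/\varepsilon\}\times H/K$.
We have
\begin{equation*}
\Phi_\varepsilon^*\Big(\frac{g(t)}{T-t}\Big)=\frac{x_1(t)}{T-t}\,\Phi_\varepsilon^*Q_1+\varepsilon^{-2}\,\Phi_\varepsilon^*Q_2.
\end{equation*}
The maps $\Phi_\varepsilon$ tend to the projection onto $H/K$, so the first term tends to the metric $a_1Q_1$ of that factor.
The tensor $Q_2$ is pulled back from $G/H$, and $\pi(\Phi_\varepsilon(X,p))=\exp(\varepsilon X)H$, so the second term tends to the Euclidean metric $Q$ of $\mathfrak p_2$.
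Both limits are smooth on compact sets.
Hence $(G/K,g(t)/(T-t))$ converges in the pointed smooth sense to
\begin{equation*}
(H/K,a_1Q_1)\times\mathbb R^{d_2},
\end{equation*}
where the first factor is isotropy irreducible and therefore Einstein.

\end{document}
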